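\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}}

\title{A Short Proof of Local Wellposedness and Global Weak Existence
for the Pauli-Darwin/Poisswell Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the Pauli-Darwin and Pauli-Poisswell systems are
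locally wellposed in $H^s(\R^3)$ for every $s>3/2$ and have global weak
solutions for all data in $H^1(\R^3)$. Both theorems are due to Germain, Mauser
and M\"oller. Once the potentials are eliminated, each system is a single
Hamiltonian equation, whose frequency truncation is an ordinary differential
equation conserving charge and energy. This one approximation yields both
theorems. The a priori estimate is uniform over a family of equivalent norms on
$H^s$, and for this reason it also gives continuity in time and in the data. We
need no parabolic regularization, no Kato-Ponce inequality and no Bona-Smith
argument.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The equations}

We study two semi-relativistic models for an electron in the electromagnetic
field that it generates. The unknowns are a spinor $u(t,x)\in\mathbb{C}^2$ and
potentials $A(t,x)\in\R^3$, $V(t,x)\in\R$, with $x\in\R^3$. The two models share
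the equations
\begin{equation}\label{pauli}
i\partial_t u=-\frac12\Delta_Au+Vu-\frac12(\sigma\cdot B)u,\qquad
-\Delta V=|u|^2,\qquad u(0)=u_0 .
\end{equation}
The Pauli-Darwin system consists of \eqref{pauli} and
\begin{equation}\label{darwin}
-\Delta A=J-\partial_t\nabla V,\qquad \nabla\cdot A=0,
\end{equation}
and the Pauli-Poisswell system consists of \eqref{pauli} and
\begin{equation}\label{poisswell}
-\Delta A=J,\qquad \nabla\cdot A+\partial_tV=0 .
\end{equation}
The source is the Pauli current
\begin{equation}\label{current}
J=J(u,A)=\Im\langle u,\nabla_Au\rangle+\frac12\nabla\times\langle u,\sigma u\rangle
=J(u,0)-|u|^2A .
\end{equation}
In these formulas,
\begin{itemize}
\item $\nabla_A=\nabla-iA$, $\Delta_A=\nabla_A\cdot\nabla_A$ and $B=\nabla\times A$;
\item $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ is the vector of Pauli matrices;
\item $\langle v,w\rangle=\overline{v_1}w_1+\overline{v_2}w_2$.
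\end{itemize}
As in \cite{GMM}, a \emph{solution} on an interval $I\ni0$ is a triple
$(u,A,V)\in L^\infty(I,H^1\times\dot H^1\times\dot H^1)$ that satisfies the
equations as distributions. Then $\partial_tu\in L^\infty(I,H^{-1})$, so the
initial condition makes sense. We will see that $u$ determines $A$ and $V$, and
we also call $u$ the solution. For the physics of the models, see
\cite{MM01,MM23,GMM}.

\subsection{Main results}

We prove the two main theorems of Germain, Mauser and M\"oller \cite{GMM}. Each
statement applies to both systems.

\begin{theorem}[\textbf{Local wellposedness}]\label{thm:lwp}
For $s>3/2$ and $R>0$ there is $T=T(s,R)>0$ with the following property. Every
$u_0$ in the ball $\{\|u_0\|_{H^s}<R\}$ is the initial value of a solution
$u\in C([-T,T],H^s(\R^3))$. On any subinterval containing $0$, it is the only
solution in $L^\infty_tH^s_x$. The map $u_0\mapsto u$ is continuous from the
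ball into $C([-T,T],H^s(\R^3))$.
\end{theorem}

\begin{remark}
A bound in $H^s$ and stability in $L^2$ give continuity only in $H^r$ with
$r<s$. To reach $r=s$, we prove the bound in norms that count all frequencies
beyond some threshold $\lambda$ times more heavily, with constants independent
of $\lambda$ and of the threshold. If the threshold is high, the norm of the
datum hardly changes. The part of the solution beyond the threshold is then
$O(1/\lambda)$ in $H^s$.
\end{remark}

\begin{theorem}[\textbf{Global weak solutions}]\label{thm:weak}
Every $u_0\in H^1(\R^3)$ is the initial value of a solution on $\R$ for which
$u\colon\R\to H^1(\R^3)$ is bounded and weakly continuous.
\end{theorem}

\subsection{The Schr\"odinger-Maxwell equation and other earlier work}

In 1995, Guo, Nakamitsu and Strauss \cite{GNS} used a parabolic regularization
to construct weak solutions of the Schr\"odinger-Maxwell equation. Kieffer
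\cite{Kieffer} adapted this to particles with spin in 2020. In 2017, Ma, Cao,
Huang and Lin \cite{MCHL} treated the spinless equation on a bounded domain by a
Galerkin scheme that conserves the energy. For the Pauli-Poisswell system in WKB
form, Mauser, M\"oller and Yang \cite{MMY} obtained local solutions at higher
regularity.

The 2025 paper \cite{GMM} contains the only earlier proofs of
Theorems~\ref{thm:lwp} and~\ref{thm:weak} that we know of. Our argument shortens
them in four places.
\begin{itemize}
\item In \cite{GMM}, approximate solutions come from Kieffer's dissipative
equation with its nonlocal correction term, solved by a fixed point argument
with heat kernel estimates. Here they solve an ordinary differential equation
(Proposition~\ref{prop:ode}).
\item The fractional Leibniz rule and the commutator estimate quoted there are
replaced by Young's convolution inequality (Lemma~\ref{lem:products}).
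\item Continuity of the flow is obtained there from a second approximation,
following Bona and Smith \cite{BS}. Here it is read off from the a priori bound,
in \eqref{split}.
\item For weak solutions, convergence of the magnetic potentials is proved there
by a near/far decomposition and a Green function bound. Here it follows from
uniqueness for a linear elliptic equation (Lemma~\ref{lem:weak}).
\end{itemize}

The tools have precedents. Frequency truncation is Friedrichs' method. We use it
as Fefferman, McCormick, Robinson and Rodrigo \cite{FMRR} did in 2014 for
magnetohydrodynamics, and \eqref{prod3} is a weighted form of their commutator
estimate, proved along the same lines. Deducing continuity of a flow from
weighted estimates goes back at least to Koch and Tzvetkov \cite{KT} in 2003 and
to Tao's frequency envelopes \cite{Tao}; an abstract version is given in
\cite{ABITZ}. Minimizing the energy over $A$ is customary in the stationary
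theory of self-generated fields, cf.\ \cite{FLL}. From \cite{GMM} we keep the
weak formulation of the equation for $A$, the absorption step in
Lemma~\ref{lem:elliptic}, the splitting of the transport term in
Lemma~\ref{lem:apriori} and the coercivity bound \eqref{coercive}. Everything we
use from these sources is proved below.

\subsection{Organization of the article}

Section~\ref{sec:notations} introduces the weights and their product estimates.
Section~\ref{sec:energy} reduces both systems to one Hamiltonian equation. The
potentials are estimated in Section~\ref{sec:elliptic}, and the truncated
equation is solved in Section~\ref{sec:truncation}. Sections~\ref{sec:lwp}
and~\ref{sec:weak} contain the proofs of Theorems~\ref{thm:lwp}
and~\ref{thm:weak} and are independent of each other.

\section{Notations and formulas}\label{sec:notations}

\subsection{Inequalities and Sobolev spaces}

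Fix $s>3/2$. Constants implicit in $\lesssim$ depend only on $s$, and constants
$C_R$ depend only on $s$ and $R$. In particular, \emph{they do not depend on the
parameters $\lambda$, $L$, $N$ introduced below.}

We take $\|f\|_{H^r}=\|(1+|\xi|)^r\widehat f\|_{L^2}$ and
$H^\infty=\bigcap_rH^r$. The space $\dot H^1=\{f\in L^6:\nabla f\in L^2\}$ has
the norm $\|\nabla f\|_{L^2}$, and $-\Delta$ maps it isomorphically onto its
dual $\dot H^{-1}\supset L^{6/5}$. The Leray projection
$\mathbb P=\mathrm{Id}+\nabla(-\Delta)^{-1}\nabla\cdot$ is a Fourier multiplier
whose symbol is an orthogonal projection. To treat both systems at once, put
\[
\Pi=\mathbb P\ \text{ (Darwin)},\qquad \Pi=\mathrm{Id}\ \text{ (Poisswell)},
\qquad \cA=\Pi\,\dot H^1(\R^3,\R^3).
\]
We write $(v,w)=\int\langle v,w\rangle\dd x$, also for the pairing of $H^1$ with
$H^{-1}$. If $w\in L^\infty_tH^1_x$, $\partial_tw\in L^\infty_tH^{-1}_x$ and
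$\varphi\in W^{1,\infty}(\R^3,\R)$, mollification in time gives the usual
formula
\begin{equation}\label{chain}
\frac{d}{dt}(\varphi w,w)=2\Im(\varphi w,i\partial_tw).
\end{equation}

\subsection{Fourier multipliers and products}

A \emph{weight} is a function of the form
\begin{equation}\label{weight}
m(r)=(1+r)^s\min\Big(\lambda,\,1+\frac rL\Big),\qquad r\ge0,
\end{equation}
with $\lambda,L\ge1$. We set $\mu(r)=m(r)/(1+r)$. The minimum in \eqref{weight}
equals $1$ at $r=0$, and its logarithmic derivative lies between $0$ and
$1/(1+r)$. Hence $\mu$ is increasing and
\begin{equation}\label{mu}
(1+r)^{s-1}\le\mu(r)\le(1+r)^s,\qquad \mu(2r)\le2^s\mu(r),\qquad
0\le m'\le(s+1)\mu .
\end{equation}
We abbreviate $m(|\xi|)$ to $m(\xi)$, denote the corresponding Fourier
multiplier by $m(D)$, and put $\|f\|_m=\|m\widehat f\|_{L^2}$; likewise for
$\mu$. Each $\|\cdot\|_m$ is equivalent to the $H^s$ norm, and equal to it when
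$\lambda=1$. Since $|\xi|^{-1}(1+|\xi|)^{1-s}\in L^2(\R^3)$, the Cauchy-Schwarz
inequality gives
\begin{equation}\label{wiener}
\|\widehat f\|_{L^1}\lesssim\|\nabla f\|_\mu\le\|f\|_m,\qquad f\in\dot H^1 .
\end{equation}

\begin{lemma}\label{lem:products}
For every weight $m$ and all $f\in\dot H^1$, $g\in H^s$ for which the right-hand
side is finite,
\begin{align}
\|fg\|_m&\lesssim\|\nabla f\|_\mu\|g\|_m,\label{prod1}\\
\|f\nabla g\|_\mu&\lesssim\|f\|_m\|g\|_m,\label{prod2}\\
\|m(D)(f\nabla g)-f\nabla m(D)g\|_{L^2}&\lesssim\|\nabla f\|_m\|g\|_m.\label{prod3}
\end{align}
\end{lemma}

\begin{proof}
Let $\eta$ and $\zeta$ be the frequencies of $f$ and $g$, and put
$\xi=\eta+\zeta$, $b=\max(|\eta|,|\zeta|)$. As $|\xi|\le2b$, \eqref{mu} gives
$\mu(\xi)\lesssim\mu(b)$ and $|m(\xi)-m(\zeta)|\lesssim|\eta|\mu(b)$. Since
$b\mu(b)\le m(b)$, whichever of $|\eta|,|\zeta|$ equals $b$ we obtain
\begin{align*}
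m(\xi)&\lesssim|\eta|\mu(\eta)+m(\zeta),\\
\mu(\xi)\,|\zeta|&\lesssim m(\eta)+m(\zeta),\\
|m(\xi)-m(\zeta)|\,|\zeta|&\lesssim|\eta|\,m(\eta)+|\eta|\,m(\zeta).
\end{align*}
The left-hand sides bound the symbols in \eqref{prod1}, \eqref{prod2} and
\eqref{prod3}. Multiply by $|\widehat f(\eta)||\widehat g(\zeta)|$ and apply
Young's inequality $L^2*L^1\subset L^2$ to each term, placing the factor that
carries $m$ or $\mu$ in $L^2$. The other factor is $|\widehat f|$,
$|\widehat g|$ or $|\widehat{\nabla f}|$, and \eqref{wiener} bounds it in $L^1$.
\end{proof}

\subsection{Useful identities}

Write $\cD_A=\sigma\cdot\nabla_A$. The Pauli matrices are Hermitian and satisfy
$\sigma_k\sigma_l=\delta_{kl}+i\sum_n\varepsilon_{kln}\sigma_n$. Combining this
with $[\partial_k-iA_k,\partial_l-iA_l]=-i(\partial_kA_l-\partial_lA_k)$ and
$\Re\langle u,\sigma_n(\partial_l-iA_l)u\rangle
=\frac12\partial_l\langle u,\sigma_nu\rangle$, we find
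\begin{equation}\label{identities}
\cD_A^2=\Delta_A+\sigma\cdot B,\qquad
a\cdot J(u,A)=\Im\langle(\sigma\cdot a)u,\cD_Au\rangle\quad(a\in\R^3).
\end{equation}
So the Pauli equation reads $i\partial_tu=Hu$, where
\begin{equation}\label{form}
(v,Hu)=\frac12(\cD_Av,\cD_Au)+(v,Vu).
\end{equation}
If $A,V\in\dot H^1\subset L^6$, then $H$ is bounded from $H^1$ to $H^{-1}$,
because $H^1\subset L^3$, and $(u,Hu)$ is real. In expanded form,
\begin{equation}\label{expanded}
-iH=\frac i2\Delta+A\cdot\nabla+W,\qquad
W=\frac12\nabla\cdot A+\frac i2\sigma\cdot B-\frac i2|A|^2-iV .
\end{equation}

\section{The energy structure}\label{sec:energy}

\subsection{The energy as a function of the spinor}

We first solve for the potentials at a fixed time. Smoothness refers to $H^1$ as
a real Hilbert space.

\begin{lemma}\label{lem:potentials}
For $u\in H^1$, the equations
\begin{equation}\label{poisson}
-\Delta A=\Pi J(u,A),\qquad -\Delta V=|u|^2
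\end{equation}
have exactly one solution $(A_u,V_u)$ in $\dot H^1\times\dot H^1$, and
\begin{equation}\label{basic}
\|\nabla A_u\|_{L^2}\le\|\nabla u\|_{L^2},\qquad
\|\nabla V_u\|_{L^2}\lesssim\|u\|_{H^1}^2 .
\end{equation}
Let $H_u$ be the operator \eqref{form} with these potentials, and define
\[
\cN(u)=H_uu,\qquad
E(u)=\|\cD_{A_u}u\|_{L^2}^2+\|\nabla A_u\|_{L^2}^2+\|\nabla V_u\|_{L^2}^2 .
\]
The maps $\cN\colon H^1\to H^{-1}$ and $E\colon H^1\to\R$ are smooth and bounded
on bounded sets, and $E'(u)v=4\Re(v,\cN(u))$.
\end{lemma}

\begin{proof}
The functions $|u|^2$ and $J(u,0)$ have $L^{6/5}$ norms
$\lesssim\|u\|_{H^1}^2$. This settles the claims about
$V_u=(-\Delta)^{-1}|u|^2$. The equation for $A$ says that $A\in\cA$ and
\begin{equation}\label{EL}
\int\big(\nabla A:\nabla a+|u|^2A\cdot a\big)\dd x=\int J(u,0)\cdot a\dd x
\qquad\text{for all }a\in\cA .
\end{equation}
As $|u|^2\in L^{3/2}$, the left-hand side is an equivalent scalar product on
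$\cA$. By the Riesz theorem it defines an isomorphism $\cA\to\cA^*$, so
\eqref{EL} has exactly one solution. This isomorphism and the right-hand side
are continuous polynomials in $u$, and inversion of operators is smooth. Hence
$A_u$, $\cN(u)$ and $E(u)$ are smooth in $u$.

By \eqref{identities}, \eqref{EL} is the Euler-Lagrange equation of the convex
functional $A\mapsto\|\cD_Au\|_{L^2}^2+\|\nabla A\|_{L^2}^2$ on $\cA$. Thus
$A_u$ is its minimizer. The value at $A=0$ is $\|\nabla u\|_{L^2}^2$, which
gives \eqref{basic} and the boundedness of $\cN$ and $E$. Minimality also means
that the variation of $A_u$ does not contribute to $E'(u)$. Since
$\|\nabla V_u\|_{L^2}^2=\int|u|^2(-\Delta)^{-1}|u|^2\dd x$, we get
\[
E'(u)v=2\Re(\cD_{A_u}v,\cD_{A_u}u)+4\Re(v,V_uu)=4\Re(v,\cN(u)).\qedhere
\]
\end{proof}

\subsection{The continuity equation and the gauge conditions}

\begin{lemma}\label{lem:reduction}
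A triple $(u,A,V)\in L^\infty(I,H^1\times\dot H^1\times\dot H^1)$ is a solution
if and only if $(A,V)=(A_u,V_u)$ for almost every $t$ and
\begin{equation}\label{reduced}
i\partial_tu=\cN(u),\qquad u(0)=u_0 .
\end{equation}
\end{lemma}

\begin{proof}
Both conditions include \eqref{pauli}, so we may assume it. For real
$\varphi\in C_c^\infty(\R^3)$, formulas \eqref{chain}, \eqref{form} and
\eqref{identities} give
\[
\frac d{dt}\int\varphi|u|^2\dd x=\Im\big(\cD_A(\varphi u),\cD_Au\big)
=\Im\big((\sigma\cdot\nabla\varphi)u,\cD_Au\big)=\int\nabla\varphi\cdot J\dd x .
\]
Thus $\partial_t|u|^2=-\nabla\cdot J$, with $|u|^2,J\in L^\infty_tL^{6/5}_x$.
Applying $(-\Delta)^{-1}$, we find
\[
\partial_tV=-\nabla\cdot(-\Delta)^{-1}J,\qquad\text{hence}\qquad
J-\partial_t\nabla V=\mathbb PJ .
\]
So in both \eqref{darwin} and \eqref{poisswell} the first equation is equivalent
to $A=(-\Delta)^{-1}\Pi J$, and it implies the second. By
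Lemma~\ref{lem:potentials}, it holds exactly when $A=A_u$.
\end{proof}

From now on we work with \eqref{reduced} alone.

\section{Elliptic estimates}\label{sec:elliptic}

The potentials are one derivative smoother than the spinor. We need this at the
level of $H^s$, and for differences at the level of $L^2$.

\begin{lemma}\label{lem:elliptic}
If $m$ is a weight, $u\in H^\infty$ and $\|u\|_m\le R$, then
$\|\nabla A_u\|_m+\|\nabla V_u\|_m\le C_R$.
\end{lemma}

\begin{proof}
The pair $U=(A_u,V_u)$ satisfies
$-\Delta U=\big(\Pi[J(u,0)-|u|^2A_u],\,|u|^2\big)$. If $\nabla U\in H^k$ for an
integer $k\ge0$, the product rule and $A_u\in L^6$ show that $\Delta U\in H^k$,
so that $\nabla U\in H^{k+1}$. Hence $\nabla U\in H^\infty$ and the norms below
are finite. We estimate $J(u,0)$ by \eqref{prod2}, and $|u|^2$ and $A_u|u|^2$ by
\eqref{prod1}. As $m=\mu+|\xi|\mu$, this gives
\[
\|\nabla U\|_m\le\|\nabla U\|_\mu+\|\Delta U\|_\mu
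\le C_R\big(1+\|\nabla U\|_\mu\big).
\]
For any $K>0$ we have $\mu\le m/K$ where $1+|\xi|\ge K$, and $\mu\le K^s$
elsewhere. Therefore
\[
\|\nabla U\|_\mu\le K^{-1}\|\nabla U\|_m+K^s\|\nabla U\|_{L^2}.
\]
Take $K=2C_R$, absorb the first term, and bound the second by \eqref{basic}.
\end{proof}

\begin{lemma}\label{lem:difference}
If $\|u\|_{H^s},\|u'\|_{H^s}\le R$, then
\[
\|\nabla(A_u-A_{u'})\|_{L^2}+\|\nabla(V_u-V_{u'})\|_{L^2}\le C_R\|u-u'\|_{L^2}.
\]
\end{lemma}

\begin{proof}
By Sobolev embedding, $u$ and $u'$ are bounded by $C_R$ in
$L^\infty\cap W^{1,3}$. Put $w=u-u'$, $a=A_u-A_{u'}$ and $\rho=|u|^2-|u'|^2$.
H\"older's inequality gives
$\|\rho\|_{L^{6/5}}+\|\rho\|_{L^{3/2}}\le C_R\|w\|_{L^2}$, which proves the
bound for $V_u-V_{u'}$. Next, subtract the equations \eqref{EL} for $u$ and
$u'$, test with $a$ and drop the term $\int|u|^2|a|^2\ge0$. Using
\eqref{identities} and moving the derivative off $w$, we obtain
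\begin{align*}
\|\nabla a\|_{L^2}^2
&\le\Im\big((\sigma\cdot a)w,\cD_0u\big)
-\Im\big(\cD_0[(\sigma\cdot a)u'],w\big)-\int\rho\,A_{u'}\cdot a\dd x\\
&\lesssim\|w\|_{L^2}\Big(\|a\|_{L^6}\big(\|\nabla u\|_{L^3}+\|\nabla u'\|_{L^3}\big)
+\|\nabla a\|_{L^2}\|u'\|_{L^\infty}\Big)\\
&\qquad+\|\rho\|_{L^{3/2}}\|A_{u'}\|_{L^6}\|a\|_{L^6}.
\end{align*}
The right-hand side is at most $C_R\|w\|_{L^2}\|\nabla a\|_{L^2}$.
\end{proof}

\section{Frequency truncation}\label{sec:truncation}

For an integer $N\ge1$, let $P_N$ be the Fourier multiplier with symbol
$\mathbf 1_{\{|\xi|\le N\}}$. All $H^r$ norms are equivalent on the Hilbert
space $X_N=P_NL^2\subset H^\infty$.

\begin{proposition}\label{prop:ode}
For $u_0\in H^1$, the equation
\begin{equation}\label{truncated}
i\partial_tu_N=P_N\cN(u_N),\qquad u_N(0)=P_Nu_0
\end{equation}
has a unique solution $u_N\in C^1(\R,X_N)$. Both $\|u_N(t)\|_{L^2}$ and
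$E(u_N(t))$ are constant.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:potentials}, $-iP_N\cN$ is a smooth vector field on $X_N$, so
the Picard-Lindel\"of theorem gives a unique maximal solution. Since $u_N$ and
$\partial_tu_N$ lie in $X_N$,
\[
\frac d{dt}\|u_N\|_{L^2}^2=2\Im(u_N,H_{u_N}u_N)=0,\qquad
\frac d{dt}E(u_N)=4\Re(\partial_tu_N,i\partial_tu_N)=0 .
\]
The solution thus stays in a bounded subset of $X_N$. The vector field is
bounded there, so the solution is global.
\end{proof}

We will let $N\to\infty$ in the integrated form of \eqref{truncated},
\begin{equation}\label{integrated}
(v,u_N(t))=(P_Nv,u_0)-i\int_0^t\big(P_Nv,\cN(u_N(\tau))\big)\dd\tau,
\qquad v\in H^1,
\end{equation}
in which $P_Nv\to v$ strongly in $H^1$.

\section{Local wellposedness}\label{sec:lwp}

\subsection{A priori estimates}

\begin{lemma}\label{lem:apriori}
\emph{(i)} If $m$ is a weight, $u\in H^\infty$ and $\|u\|_m\le R$, then
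\[
\big|\Im\big(m(D)u,m(D)\cN(u)\big)\big|\le C_R .
\]
\emph{(ii)} If $\|u\|_{H^s},\|u'\|_{H^s}\le R$, then
\[
\big|\Im\big(u-u',\cN(u)-\cN(u')\big)\big|\le C_R\|u-u'\|_{L^2}^2 .
\]
\end{lemma}

\begin{proof}
Let $A,V,W$ and $A',V',W'$ be the coefficients in \eqref{expanded} that belong
to $u$ and $u'$.

(i) Put $v=m(D)u$. We have $\Re(v,i\Delta v)=0$ and, since $A$ is real,
$\Re(v,A\cdot\nabla v)=-\frac12\int(\nabla\cdot A)|v|^2\dd x$. By
\eqref{expanded}, the quantity to be bounded is therefore
\[
-\frac12\int(\nabla\cdot A)|v|^2\dd x
+\Re\big(v,\,m(D)(A\cdot\nabla u)-A\cdot\nabla v\big)+\Re\big(v,m(D)(Wu)\big).
\]
The first two terms are $\lesssim\|\nabla A\|_m\|u\|_m^2$ in modulus, by
\eqref{wiener} and \eqref{prod3}. For the third we apply \eqref{prod1} to each
term of $Wu$, and twice to $|A|^2u=\sum_kA_k(A_ku)$:
\[
\|Wu\|_m\lesssim\big(\|\nabla A\|_m+\|\nabla A\|_m^2+\|\nabla V\|_m\big)\|u\|_m .
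\]
Lemma~\ref{lem:elliptic} now gives the claim.

(ii) With $w=u-u'$ we have $\cN(u)-\cN(u')=H_uw+(H_u-H_{u'})u'$, and $(w,H_uw)$
is real. With $a=A-A'$, formula \eqref{expanded} gives
\begin{align*}
\|(H_u-H_{u'})u'\|_{L^2}&=\|a\cdot\nabla u'+(W-W')u'\|_{L^2}\\
&\lesssim\|a\|_{L^6}\|\nabla u'\|_{L^3}+\|\nabla a\|_{L^2}\|u'\|_{L^\infty}\\
&\qquad+\|a\|_{L^6}\|A+A'\|_{L^6}\|u'\|_{L^6}+\|V-V'\|_{L^6}\|u'\|_{L^3}.
\end{align*}
By Lemma~\ref{lem:difference} and \eqref{basic}, this is at most
$C_R\|w\|_{L^2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lwp}}

Let $\|u_0\|_{H^s}<R$ and let $u_N$ solve \eqref{truncated}.

\step{Uniform bounds.}
Let $m$ be any weight with $\|u_0\|_m\le R$. Since $P_N$ commutes with $m(D)$,
\[
\frac d{dt}\|u_N\|_m^2=2\Im\big(m(D)u_N,m(D)\cN(u_N)\big).
\]
By Lemma~\ref{lem:apriori}(i), this is bounded in modulus by some $C_R$ as long
as $\|u_N\|_m\le2R$. Set $T=R^2/C_R$, which depends on neither $m$ nor $N$. Then
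$\|u_N\|_m^2$ cannot reach $4R^2$ within time $T$, so
\begin{equation}\label{bound}
\|u_0\|_m\le R\quad\Longrightarrow\quad\sup_{|t|\le T}\|u_N(t)\|_m\le2R .
\end{equation}
In particular, the choice $\lambda=1$ gives $\|u_N(t)\|_{H^s}\le2R$.

\step{Existence.}
Let $M\ge N$ and $w=u_M-u_N\in X_M$. Then
\[
\frac12\frac d{dt}\|w\|_{L^2}^2=\Im\big(w,\cN(u_M)-\cN(u_N)\big)
+\Im\big(w-P_Nw,\cN(u_N)\big).
\]
In modulus, the first term is at most $C_R\|w\|_{L^2}^2$ by
Lemma~\ref{lem:apriori}(ii), and the second is at most
$\|w-P_Nw\|_{H^1}\|\cN(u_N)\|_{H^{-1}}\le C_RN^{1-s}$. Also
$\|w(0)\|_{L^2}\le RN^{-s}$. By Gr\"onwall's inequality, $(u_N)$ is Cauchy in
$C([-T,T],L^2)$. Being bounded in $H^s$, it converges in $C([-T,T],H^1)$ to some
$u$. Since $\cN\colon H^1\to H^{-1}$ is continuous and bounded on bounded sets,
we can pass to the limit in \eqref{integrated}, and $u$ solves \eqref{reduced}.
By Fatou's lemma, \eqref{bound} holds for $u$ as well, for every weight.

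\step{Uniqueness.}
Let $u,u'$ be solutions on an interval containing $0$, with data $u_0,u_0'$ and
with $H^s$ norms at most $R'$. Formula \eqref{chain} with $\varphi=1$,
Lemma~\ref{lem:apriori}(ii) and Gr\"onwall's inequality give
\begin{equation}\label{stability}
\|u(t)-u'(t)\|_{L^2}\le e^{C_{R'}|t|}\|u_0-u_0'\|_{L^2}.
\end{equation}

\step{Continuity in time and in the data.}
Fix $\lambda\ge1$. By dominated convergence, $\|u_0\|_m\to\|u_0\|_{H^s}$ as
$L\to\infty$, so we can fix $L$ with $\|u_0\|_m<R$. Then $\|u_0'\|_m<R$ for all
$u_0'$ in an $H^s$ neighbourhood of $u_0$. By \eqref{bound}, the solutions
$u,u'$ with these data have $\|\cdot\|_m$ norm at most $2R$ on $[-T,T]$. Now
$m(\xi)=\lambda(1+|\xi|)^s$ for $|\xi|\ge\lambda L$. Splitting at this
frequency, we obtain for $t,t'\in[-T,T]$
\begin{equation}\label{split}
\|u(t)-u'(t')\|_{H^s}\le(1+\lambda L)^s\|u(t)-u'(t')\|_{L^2}+\frac{4R}\lambda .
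\end{equation}
First take $u'=u$ and use $u\in C([-T,T],L^2)$. Then take $t'=t$ and use
\eqref{stability}. This gives
\[
\limsup_{t'\to t}\|u(t)-u(t')\|_{H^s}\le\frac{4R}\lambda,\qquad
\limsup_{u_0'\to u_0}\ \sup_{|t|\le T}\|u(t)-u'(t)\|_{H^s}\le\frac{4R}\lambda .
\]
As $\lambda$ is arbitrary, both limits vanish. \qed

\section{Global finite energy weak solutions}\label{sec:weak}

\subsection{Weak continuity of the equation}

\begin{lemma}\label{lem:weak}
If $u_n\rightharpoonup u$ in $H^1$, then
$(A_{u_n},V_{u_n})\rightharpoonup(A_u,V_u)$ in $\dot H^1\times\dot H^1$ and
$\cN(u_n)\rightharpoonup\cN(u)$ in $H^{-1}$.
\end{lemma}

\begin{proof}
Write $(A_n,V_n)=(A_{u_n},V_{u_n})$. It suffices to show that every subsequence
has a further subsequence along which the claims hold. By \eqref{basic}, we may
thus assume that $(A_n,V_n)$ has a weak limit $(A,V)$. By Rellich's theorem,
$u_n$, $A_n$ and $V_n$ converge strongly in $L^4_{\mathrm{loc}}$. Hence
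$\cD_{A_n}u_n$, which is bounded in $L^2$, converges weakly to $\cD_Au$.

It follows from \eqref{identities} that $J(u_n,A_n)\to J(u,A)$ as distributions,
and likewise $|u_n|^2\to|u|^2$. Both sequences are bounded in $L^{6/5}$, so they
converge weakly in $\dot H^{-1}$. Thus $(A,V)$ solves \eqref{poisson}, and
uniqueness forces $(A,V)=(A_u,V_u)$.

Finally, for $v\in C_c^\infty$ we have $\cD_{A_n}v\to\cD_Av$ strongly in $L^2$,
so $(v,\cN(u_n))\to(v,\cN(u))$ by \eqref{form}. Since $\cN(u_n)$ is bounded in
$H^{-1}$, it converges weakly.
\end{proof}

\subsection{Proof of Theorem \ref{thm:weak}}

Let $u_0\in H^1$ and let $u_N$ solve \eqref{truncated}.

\step{Uniform bounds.}
For any $v\in H^1$, the inequalities of H\"older and Sobolev give
\begin{equation}\label{coercive}
\begin{split}
\|\nabla v\|_{L^2}=\|\cD_0v\|_{L^2}
&\le\|\cD_{A_v}v\|_{L^2}+\|A_v\|_{L^6}\|v\|_{L^3}\\
&\lesssim E(v)^{1/2}\big(1+\|v\|_{L^2}^{1/2}\|\nabla v\|_{L^2}^{1/2}\big),
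\end{split}
\end{equation}
and hence $\|\nabla v\|_{L^2}\lesssim E(v)^{1/2}+E(v)\|v\|_{L^2}$. By
Proposition~\ref{prop:ode}, $\|u_N(t)\|_{L^2}\le\|u_0\|_{L^2}$ and
$E(u_N(t))=E(P_Nu_0)\to E(u_0)$. So $u_N(t)$ is bounded in $H^1$, uniformly in
$N$ and $t\in\R$. By \eqref{truncated} and Lemma~\ref{lem:potentials}, the maps
$u_N\colon\R\to H^{-1}$ are then uniformly Lipschitz.

\step{The limit.}
A diagonal argument gives a subsequence along which $u_N(t)$ converges weakly in
$H^1$ for all rational $t$. The two uniform bounds extend this convergence to
all $t\in\R$. The limit $u$ is bounded in $H^1$ and Lipschitz in $H^{-1}$, hence
weakly continuous in $H^1$. By Lemma~\ref{lem:weak},
$\cN(u_N(t))\rightharpoonup\cN(u(t))$ in $H^{-1}$ for every $t$, and dominated
convergence in \eqref{integrated} shows that $u$ solves \eqref{reduced}. The
potentials $A_u,V_u$ are bounded and weakly continuous in $\dot H^1$, by
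\eqref{basic} and Lemma~\ref{lem:weak}. By Lemma~\ref{lem:reduction},
$(u,A_u,V_u)$ solves the full system, including the gauge condition. \qed

\end{document}
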